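\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ord}{\mathrm{ord}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Nr}{\mathrm{Nr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bs}{\backslash}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\bLa}{\overline{\Lambda}}

\begin{document}

\title{Trees, quaternion algebras and a $p$-adic count of edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
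We give a short proof of Papikian's theorem on the quotient of the
Bruhat-Tits tree by the units of a maximal order in a quaternion
algebra over $\F_q(T)$. The number of edges is found as a $p$-adic
limit of numbers of ideals.
\end{abstract}

\maketitle

\section{Introduction}

Consider a maximal order in an indefinite quaternion division algebra
over $\Q$. Its units of norm one act on the upper half-plane, and the
quotient is a Shimura curve. The genus of this curve is determined by
two numbers, the hyperbolic area and the number of elliptic points.
Both were found by Eichler, the first from a zeta function and the
second from his theory of optimal embeddings; cf.\ \cite[Ch.~IV]{Vigneras}.
Over a function field the half-plane becomes a tree and the area
becomes a number of edges. Being an integer, this number can be
recovered from congruences, and that is how we will compute it.

\vspace{0.1in}

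Our notation follows \cite{PapTrees}. Let $q$ be a power of a prime
$p$, and put $A:=\F_q[T]$, $F:=\F_q(T)$, $C:=\P^1_{\F_q}$. A place
$x\in|C|$ has completion $F_x$, ring of integers $\cO_x$, and residue
field $\F_x$ with $q_x=q^{\deg(x)}$ elements. At the place $\infty$ we
write $K:=F_\infty$, $\cO:=\cO_\infty$ and $\pi:=1/T$.

Fix a quaternion division algebra $D$ over $F$ which is split at
$\infty$, and an identification $D\otimes_FK=\M_2(K)$. The set $R$ of
ramified places of $D$ is non-empty and of even cardinality. Put
$\wp(R)=1$ if all places in $R$ have odd degree, and $\wp(R)=0$ if not.
Let $\La$ be a maximal $A$-order in $D$. The group $\G:=\La^\times$
consists of the elements of $\La$ with reduced norm in $\F_q^\times$,
and it acts on the Bruhat-Tits tree $\cT$ of $\PGL_2(K)$.

\vspace{0.1in}

The main theorem of \cite{PapTrees} gives the first Betti number of
$\G\bs\cT$ and its number of vertices of each degree (Theorem 3.4
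there, Theorem 5.5 in \cite{PapLocal}, and Theorem \ref{thmMain}
below). The original proof identifies $\G\bs\cT$ with the dual graph
of a degenerate modular curve, whose genus is computed in
\cite{PapGenus} from the arithmetic of $\mathcal D$-elliptic sheaves.
It also uses Dickson's list of finite subgroups of $\PGL_2$, adelic
compactness, and Eichler's formula for optimal embeddings. Papikian
later gave a proof without modular curves, valid for division algebras
of any prime degree \cite[Thm.~3.13]{PapSC}. That proof rests on
Serre's Euler-Poincar\'e measure, a formula for the covolume of $\G$,
and again Eichler's embedding formula.

We use none of these results. After determining the stabilizers
(Proposition \ref{propStab}), we show directly that the numbers of
edges and of terminal vertices are
$$
E=\frac{1}{(q-1)^2}\prod_{x\in R}(q_x-1)
\qquad\text{and}\qquad V_1=2^{\#R-1}\wp(R).
$$
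For $E$, we attach to each edge a finite $\F_q$-vector space depending
on a parameter $n$, and count the non-zero vectors of all these spaces
by means of the ideals of $\La$. As $n$ grows, each edge contributes
$q^{\dim}-1$, which tends to $-1$ in $\Z_p$ (Proposition
\ref{propEdges}). The dimensions never have to be computed, and the
same count shows that $\G\bs\cT$ is finite. For $V_1$, we show that an
element of $\La$ generating $\F_{q^2}$ is determined up to conjugacy by
its residues at $R$ (Proposition \ref{propConj}). Besides the local
structure of $\La$, we take two textbook facts about $D$ as known: the
right ideals of $\La$ are principal, and a quadratic field embeds in $D$
if it does so locally. The earlier proofs need these facts as well.

Several of the ideas have antecedents. Counting ideals by their
generators is the classical route to mass formulas; for definite
algebras over function fields see Denert and Van Geel \cite{DvG}, and
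especially Wei and Yu \cite[\S6]{WY}, who obtain the mass as a zeta
value at zero using Riemann-Roch and meromorphic continuation. Our
$p$-adic limit replaces those two steps. It imitates the familiar fact
that, on a curve over $\F_q$ with class number $h$, the number of
effective divisors of degree $n$ tends $p$-adically to $h/(1-q)$.
Viewing a stabilizer as the unit group of a finite ring is also known;
see \cite[Lem.~3.3]{PapSC} and \cite{AC}. Proposition \ref{propConj} is
a special case of Eichler's embedding formula, and our direct proof of
it is in the spirit of Latimer and MacDuffee \cite{LM}.

\section{Preliminaries}

\subsection{Graphs}\label{SecG}

We use the language of \cite{SerreT}, but when counting edges we
identify an edge with its inverse. A vertex of degree $1$ is
\textit{terminal}. The first Betti number $h_1$ of a finite connected
graph with $V$ vertices and $E$ edges is $1+E-V$.

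The vertices of $\cT$ are the homothety classes $[L]$ of $\cO$-lattices
in $K^2$. The $q+1$ edges at $[L]$ correspond to the lines $\ell$ in
$L/\pi L\cong\F_q^2$, the other extremity being the class of the
preimage of $\ell$ in $L$; see \cite[II.1]{SerreT}. Write
$\deg:=-\ord_\infty$ on $K^\times$, and define
$\deg(g\cO^2):=\deg\det(g)$ for $g\in\GL_2(K)$. A sublattice
$L'\subset L$ has colength $\deg L-\deg L'$, and $\deg(TL)=\deg L+2$.
Thus each vertex has a parity, adjacent vertices have opposite
parities, and an even vertex is represented by exactly one lattice of
degree $0$. It follows that \emph{the edges of $\cT$ are in bijection
with the pairs $(L,\ell)$, where $\deg L=0$ and $\ell$ is a line in
$L/\pi L$.}

We will also count sublattices of $\cO_x^2$, for any place $x$. If
$\varpi$ is a uniformizer, each sublattice has a basis
$(\varpi^i,0)$, $(c,\varpi^j)$, where $i,j\geq0$ and
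$c\in\cO_x/\varpi^i\cO_x$ are uniquely determined. Therefore
\begin{equation}\label{eqSub}
\sum_{M\subset\cO_x^2}u^{\mathrm{colength}(M)}
=\sum_{i,j\geq 0}q_x^iu^{i+j}=\frac{1}{(1-u)(1-q_xu)}.
\end{equation}

\subsection{Quaternion algebras}\label{SecQ}

Let $\alpha\mapsto\alpha'$ be the canonical involution of $D$, and
$\Nr(\alpha)=\alpha\alpha'$ the reduced norm, which is the determinant
on $\M_2(K)$. For $x\neq\infty$ put $D_x:=D\otimes_FF_x$ and
$\La_x:=\La\otimes_A\cO_x$. These are described as follows
\cite[Ch.~II, \S\S1--2]{Vigneras}.
\begin{itemize}
\item If $x\notin R$, then $\La_x\cong\M_2(\cO_x)$. We put
$\bLa_x:=\M_2(\F_x)$. The right ideals of finite index are the
$g\La_x$ with $g\in\La_x$, $\det(g)\neq0$. They correspond bijectively
to the sublattices $g\cO_x^2\subset\cO_x^2$, and the colength of this
sublattice is $\ord_x\Nr(g)$.
\item If $x\in R$, then $\La_x$ is the valuation ring of the valuation
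$\ord_x\circ\Nr$ on the division algebra $D_x$. The value group is
$\Z$, so there is one right ideal $g\La_x$ for each value
$\ord_x\Nr(g)\geq0$. The residue field $\bLa_x$ is quadratic over
$\F_x$, and conjugation by an element of valuation $1$ induces its
non-trivial $\F_x$-automorphism.
\end{itemize}
In both cases $\La\to\bLa_x$ is onto, and $\la\in\La$ is invertible in
$\bLa_x$ exactly when $\ord_x\Nr(\la)=0$. As for any lattices over
$A$, completion identifies the non-zero right ideals of $\La$ with the
families of right ideals of finite index in the $\La_x$, almost all of
them equal to $\La_x$.

The two global facts that we need are these.
\begin{enumerate}
\item[(P)] Every right ideal of $\La$ is principal. This is Eichler's
theorem, which applies because $D$ is split at $\infty$ and $A$ is a
principal ideal domain; see \cite[Cor.~III.5.7]{Vigneras} or
\cite[Cor.~2.3]{WY}.
\item[(H)] A separable quadratic extension of $F$ in which no place of
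$R$ splits has an $F$-embedding into $D$; see
\cite[Thm.~III.3.8]{Vigneras}.
\end{enumerate}

Finally, an $A$-basis of $\La$ is a $K$-basis of $\M_2(K)$, and
$K=A\oplus\pi\cO$. Hence $\La$ is a discrete additive subgroup of
$\M_2(K)$ with compact quotient.

\section{The group of units}

Since $\Nr(\G)\subset\F_q^\times$, the group $\G$ preserves the degrees
of lattices, and so the parities of vertices. In particular it acts
without inversion, and the graph $\G\bs\cT$ is defined. For a vertex
$v=[L]$ of $\cT$, put
$$
k_v:=\{\la\in\La\ |\ \la L\subset L\}.
$$

\begin{prop}\label{propStab}
The ring $k_v$ is a field with $q$ or $q^2$ elements, and the
stabilizer of $v$ in $\G$ is $k_v^\times$. The image of $v$ in
$\G\bs\cT$ has degree $q+1$ in the first case and degree $1$ in the
second. The stabilizer of every edge is $\F_q^\times$.
\end{prop}

\begin{proof}
The ring $k_v$ is discrete and compact, hence finite. It has no zero
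divisors, so it is a division ring, and $\F_q$ lies in its center. Now
$L/\pi L$ is a vector space over $k_v$ with $q^2$ elements. Thus either
$k_v=\F_q$, or $k_v$ is a quadratic field extension of $\F_q$ over which
$L/\pi L$ has dimension one. An element $\gamma\in\G$ fixing $v$
satisfies $\gamma L=L$, as it preserves degrees. So the stabilizer of
$v$ is $k_v^\times$. This group acts trivially on the lines of
$L/\pi L$ in the first case, and in the second case
$k_v^\times/\F_q^\times$ permutes them simply transitively. The
remaining claims follow.
\end{proof}

To count the edges, let $b_m$ be the number of pairs $(\alpha\La,M)$,
where $\alpha\La$ is a non-zero right ideal of $\La$, $M$ is a
sublattice of $\cO^2$, and
$$
\deg\Nr(\alpha)+\mathrm{colength}(M)=m.
$$

\begin{lem}\label{lemLimit}
The numbers $b_m$ are finite, and in $\Z_p$
$$
\lim_{m\to\infty}b_m=\frac{\prod_{x\in R}(1-q_x)}{(1-q)^2(1-q^2)}.
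$$
\end{lem}

\begin{proof}
By (P), all non-zero right ideals occur among the $\alpha\La$, and
$\deg\Nr(\alpha)=\sum_{x\neq\infty}\deg(x)\,\ord_x\Nr(\alpha)$. By
\S\ref{SecQ}, a pair therefore amounts to a sublattice of $\cO_x^2$ for
each $x\notin R$, including $\infty$, and an integer $\geq0$ for each
$x\in R$, almost all of these choices being trivial. So \eqref{eqSub}
gives
$$
\sum_{m\geq0}b_mt^m=\prod_{x\in|C|}\frac{1}{1-t^{\deg(x)}}
\prod_{x\in|C|-R}\frac{1}{1-(qt)^{\deg(x)}}.
$$
The first product is the zeta function $1/((1-t)(1-qt))$ of $C$. The
second is the same function at $qt$, with the factors at $R$ removed.
Hence
$$
\sum_{m\geq0}b_mt^m=\frac{\Phi(t)}{1-t},\qquad\text{where}\quad
\Phi(t):=\frac{\prod_{x\in R}\bigl(1-(qt)^{\deg(x)}\bigr)}{(1-qt)^2(1-q^2t)}.
$$
Thus $b_m$ is the sum of the coefficients of $1,t,\dots,t^m$ in $\Phi$.
As $\Phi\in\Z[[qt]]$, these sums converge in $\Z_p$ to $\Phi(1)$.
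\end{proof}

\begin{prop}\label{propEdges}
The graph $\G\bs\cT$ is finite, and its number of edges is
$$
E=\frac{1}{(q-1)^2}\prod_{x\in R}(q_x-1).
$$
\end{prop}

\begin{proof}
For $n\geq0$ and a lattice $L$ of degree $0$, put
$$
H_n(L):=\{\alpha\in\La\ |\ \alpha L\subset T^n\cO^2\}.
$$
Write $L=g\cO^2$ with $\det(g)\in\cO^\times$. Then $H_n(L)=\La\cap U$
for the compact open subgroup $U=T^n\M_2(\cO)g^{-1}$, so $H_n(L)$ is a
finite $\F_q$-vector space. Choose the Haar measure on $\M_2(K)$ for
which $\M_2(K)/\La$ has volume $1$, and let $c>0$ be the volume of
$\M_2(\cO)$. Then $U$ has volume $cq^{4n}$. Since $U/H_n(L)$ injects
into $\M_2(K)/\La$, we obtain
\begin{equation}\label{eqBound}
\#H_n(L)\geq cq^{4n}\quad\text{for every $L$ of degree $0$.}
\end{equation}

Consider the triples $(\alpha,L,\ell)$, where $(L,\ell)$ is an edge of
$\cT$ and $0\neq\alpha\in H_n(L)$. Let $\gamma\in\G$ act on them by
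$(\alpha,L,\ell)\mapsto(\alpha\gamma^{-1},\gamma L,\gamma\ell)$. We
count the orbits in two ways.

First, $\G$ acts freely on the non-zero $\alpha\in\La$, and its orbits
correspond to the ideals $\alpha\La$. For fixed $\alpha$, the possible
$L$ are the sublattices of $T^n\alpha^{-1}\cO^2$ of colength
$2n-\deg\Nr(\alpha)$, and each of them carries $q+1$ lines. So there
are $(q+1)b_{2n}$ orbits.

Second, choose a representative $(L_y,\ell_y)$ for each edge $y$ of
$\G\bs\cT$. Its stabilizer is $\F_q^\times$ by Proposition
\ref{propStab}, so $(\#H_n(L_y)-1)/(q-1)$ orbits lie over $y$.
Comparing the two counts,
\begin{equation}\label{eqKey}
(q^2-1)\,b_{2n}=\sum_y\bigl(\#H_n(L_y)-1\bigr).
\end{equation}

Once $cq^{4n}>1$, every term on the right is a positive integer by
\eqref{eqBound}. Hence there are finitely many edges, and so finitely
many vertices. Each $\#H_n(L_y)$ is a power of $q$ which grows without
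bound, so it tends to $0$ in $\Z_p$. In the limit, \eqref{eqKey} reads
$E=(1-q^2)\lim b_{2n}$. Now apply Lemma \ref{lemLimit} and recall that
$\#R$ is even.
\end{proof}

\begin{example}
If $R$ consists of a place of degree $1$ and a place of degree $2$,
then $\Phi(t)=(1+qt)/(1-q^2t)$. The left side of \eqref{eqKey} equals
$(q+1)(q^{4n+1}-1)$, and $E=q+1$.
\end{example}

We turn to the terminal vertices. Fix a monic irreducible quadratic
polynomial $f\in\F_q[X]$, and put
$\Theta:=\{\theta\in\La\ |\ f(\theta)=0\}$. As $f$ has no root in $F$,
it is the reduced characteristic polynomial of every $\theta\in\Theta$.
Its roots in the field $\F_q(\theta)\cong\F_{q^2}$ are $\theta$ and
$\theta'$. They are distinct, so $\theta-\theta'\in\G$. For $x\in R$,
the field $\bLa_x$ contains exactly two roots of $f$, and reduction
defines a map
$$
\rho:\{\G\text{-conjugacy classes in }\Theta\}\longrightarrow
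\prod_{x\in R}\{\text{roots of $f$ in }\bLa_x\}.
$$

\begin{prop}\label{propConj}
If $\wp(R)=0$, then $\Theta$ is empty. If $\wp(R)=1$, then $\rho$ is a
bijection.
\end{prop}

\begin{proof}
If $x\in R$ has even degree, then $f$ splits over $F_x$. A root of $f$
in the division algebra $D_x$ is then central, whereas no element of
$\Theta$ is central. This proves the first claim. Assume now that
$\wp(R)=1$, so that $f$ is irreducible over $\F_x$ and over $F_x$ for
all $x\in R$.

\textit{Surjectivity.} By (H), $f$ has a root $\theta_0\in D$. By (P),
the fractional right ideal $\La+\theta_0\La$ is of the form $\alpha\La$.
It is stable under left multiplication by $\theta_0$, so
$\alpha^{-1}\theta_0\alpha\in\Theta$. Thus $\Theta\neq\emptyset$. Next,
for $x\in R$, use (P) to write the kernel of $\La\to\bLa_x$ as $w\La$.
Then $w$ has valuation $1$ at $x$ and is a unit of $\La_z$ at every
other finite place $z$. Conjugation by $w$ therefore preserves $\La$,
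interchanges the two roots of $f$ in $\bLa_x$, and acts trivially on
the fields $\bLa_z$ for $z\in R-x$. So the coordinates of $\rho$ can be
changed one at a time.

\textit{Injectivity.} Let $\theta,\eta\in\Theta$ have the same image
under $\rho$, and put
$$
N:=\{\nu\in\La\ |\ \nu\theta=\eta\nu\}.
$$
We claim that, for each finite place $x$, some $\nu\in N$ is invertible
in $\bLa_x$. There is $\la\in\La$ such that, in $\bLa_x$, it is
invertible and satisfies $\la\theta=\eta\la$. Indeed, for $x\in R$ we
take $\la=1$, and for $x\notin R$ we use that two matrices in
$\M_2(\F_x)$ with the same separable characteristic polynomial are
conjugate. Put $\nu:=\la\theta-\eta'\la$. Since $\eta+\eta'$ and
$\eta\eta'$ are central,
$$
\nu\theta-\eta\nu=\la\theta^2-(\eta+\eta')\la\theta+\eta\eta'\la
=\la f(\theta)=0.
$$
So $\nu\in N$. In $\bLa_x$ we have $\nu=(\eta-\eta')\la$, which is
invertible, as claimed.

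Now $N$ is a non-zero, finitely generated, torsion-free right module
over the principal ideal domain $A[\theta]\cong\F_{q^2}[T]$. Its rank
is one: if $\nu_1,\nu_2\in N$ are non-zero, then $\nu_1^{-1}\nu_2$
commutes with $\theta$, and so lies in $F(\theta)$. Hence
$N=uA[\theta]$ for some $u$. The polynomial $\Nr(u)$ divides $\Nr(\nu)$
for all $\nu\in N$, so by the claim it has no prime factor. Therefore
$u\in\G$, and $\eta=u\theta u^{-1}$.
\end{proof}

We can now prove Papikian's theorem. Put
$$
g(R):=1+\frac{1}{q^2-1}\prod_{x\in R}(q_x-1)
-\frac{q}{q+1}\cdot2^{\#R-1}\cdot\wp(R).
$$

\begin{thm}\label{thmMain}
The graph $\G\bs\cT$ is finite and has the following properties.
\begin{enumerate}
\item It has no loops.
\item Its first Betti number is $g(R)$.
\item Each of its vertices has degree $1$ or $q+1$.
\item The numbers $V_1$ and $V_{q+1}$ of vertices of these degrees are
$$
V_1=2^{\#R-1}\wp(R),\qquad V_{q+1}=\frac{2g(R)-2+V_1}{q-1}.
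$$
\end{enumerate}
\end{thm}

\begin{proof}
Finiteness is part of Proposition \ref{propEdges}. Part (1) holds
because $\G$ preserves parity, and (3) is in Proposition
\ref{propStab}.

Each $\theta\in\Theta$ preserves the lattice $\cO^2+\theta\cO^2$, so it
fixes a vertex of $\cT$. If it fixed two vertices, it would fix the
edges of the geodesic between them, contrary to Proposition
\ref{propStab}. Sending $\theta$ to its fixed vertex gives a
$\G$-equivariant map from $\Theta$ onto the set of $v$ with
$\#k_v=q^2$. The fibre over $v$ is the pair $\{\theta,\theta'\}$ of
roots of $f$ in $k_v$. These two roots are not $\G$-conjugate, since
$\theta-\theta'$ is a unit and so
$\rho(\theta)\neq\rho(\theta')$. Hence there are $2V_1$ conjugacy
classes in $\Theta$, and Proposition \ref{propConj} gives
$2V_1=2^{\#R}\wp(R)$.

Summing the degrees of the vertices gives $2E=V_1+(q+1)V_{q+1}$. Since
$\G\bs\cT$ is connected, Proposition \ref{propEdges} yields
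$$
h_1(\G\bs\cT)=1+E-V_1-V_{q+1}
=1+\frac{q-1}{q+1}E-\frac{q}{q+1}V_1=g(R).
$$
Eliminating $E$ instead of $V_{q+1}$, we get
$2g(R)-2=(q-1)V_{q+1}-V_1$, which completes the proof of (4).
\end{proof}

\section{Modular curves}

Let $X^R$ be the smooth projective curve over $K$ whose analytic space
is the quotient of Drinfeld's half-plane by $\G$. In \cite{PapTrees}
the genus of $X^R$ is an ingredient in the proof of Theorem
\ref{thmMain}. Here it is a consequence, and we recover
\cite[Thm.~5.4]{PapGenus}.

\begin{cor}
The curve $X^R$ has genus $g(R)$.
\end{cor}

\begin{proof}
For a discrete cocompact subgroup of $\PGL_2(K)$ acting on $\cT$
without inversion, the genus of the quotient curve equals the first
Betti number of the quotient graph \cite[Prop.~3.2]{Kurihara}. The
image of $\G$ is such a subgroup by Propositions \ref{propStab} and
\ref{propEdges}.
\end{proof}

The presentations of $\G$ in \cite[\S3]{PapTrees}, and the criterion
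that $X^R(K)\neq\emptyset$ exactly when $\wp(R)=1$
\cite[Thm.~4.4]{PapTrees}, are deduced there from the shape of
$\G\bs\cT$ and the stabilizers. Those deductions apply unchanged to
Theorem \ref{thmMain} and Proposition \ref{propStab}.

\end{document}
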